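\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lD}{\mathsf{d}}
\newcommand{\lG}{\mathsf{g}}
\newcommand{\lO}{\mathsf{0}}
\newcommand{\eps}{\epsilon}

\title{A short proof of nematic order in an interacting monomer-dimer model of Heilmann and Lieb}
\author{Claude}
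\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Heilmann--Lieb model of dimers on the square lattice, with chemical potential $\lambda$ and an attraction $a$ between consecutive colinear dimers.
He (2025) proved that, if $\lambda+a>0$ and $3a>\lambda$, then at low temperature the model has exactly two extremal periodic Gibbs measures, both translation invariant and with anisotropic exponential decay of correlations.
We give a short, self-contained proof of this theorem.
Gluing consecutive dimers at random produces a vertex model in which the probability of any pattern is at most a product of single-site weights.
This one inequality gives orientational order and also lets us sum directly over disagreement paths, with no coarse-graining.
The argument yields absolute constants and the bound $O(e^{-3\beta a})$ on the density of misaligned dimers.
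\end{abstract}

\section{Introduction}

In a nematic liquid crystal, the particles agree on an orientation while their positions stay as disordered as in a liquid.
The problem of deriving such a phase from a microscopic model goes back to Onsager~\cite{Ons}.
It has two parts: one symmetry must be shown to break, and another must be shown to survive.
On the square lattice, nematic order has been proved for hard rods of variable length by Ioffe--Velenik--Zahradn\'ik~\cite{IVZ} and for long rods of fixed length by Disertori--Giuliani~\cite{DG}.
Hadas--Peled~\cite{HP} proved the related property of columnar order for $2\times2$ hard squares.

This paper concerns Model~I of Heilmann--Lieb~\cite{HL}, a gas of dimers at chemical potential $\lambda$ in which consecutive colinear dimers attract with strength $a>0$.
Heilmann--Lieb proved by reflection positivity that the dimers align at low temperature when $\lambda+a>0$, and they conjectured that there is no translational order.
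Alberici~\cite{Alb} confirmed this for a variant in which the two orientations have different activities.
Jauslin--Lieb~\cite{JL} treated the symmetric model by Pirogov--Sinai theory, assuming $\beta a\gg e^{\beta\lambda}\gg1$.
The widest regime known is due to He~\cite{He25}, who proved the conjecture when
\begin{equation}\label{eq:regime}
\lambda+a>0,\qquad 3a>\lambda .
\end{equation}

The proof in~\cite{He25} works on several scales.
It bounds the density of misaligned dimers by coarse-graining their clusters and averaging over shifts of a grid.
It then combines eigenvalue expansions with a chessboard estimate for product measures to construct mesoscopic ``sealed rectangles'' that confine disagreements.
The scales are connected through the theory of strongly percolating sets of~\cite{HP}.
The same scheme was later applied to two other Heilmann--Lieb models~\cite{He26}.

We prove He's theorem without these constructions.
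First we glue each attracting pair of dimers independently with probability $1-e^{-\beta a}$.
The weight of a configuration then becomes a product over sites, each of which shows one of nine \emph{tiles}.
For such a model, the chessboard estimate with single-site blocks says that in every periodic Gibbs measure
\begin{equation}\label{eq:intro}
\P\bigl(\text{the tile at $z$ is $t_z$ for all $z\in U$}\bigr)\le\prod_{z\in U}\frac{w(t_z)}{\theta},
\qquad \theta:=1+\frac1{2\ell_0},\quad \ell_0:=e^{\frac12\beta(\lambda+3a)} .
\end{equation}
Here $U$ is any finite set and $w(t)$ is the weight of the tile $t$.
The numerators in~\eqref{eq:intro} show that an island of misaligned dimers costs $O(e^{-3\beta a})$.
The denominators show that two independent samples disagree along a vertical run of $n$ sites at a cost $O(e^{-n/(4\ell_0)})$.
Since the bound is a product, these costs multiply.
A disagreement path alternates between runs and islands, so the sum over all paths is a geometric series with ratio $O(\ell_0e^{-3\beta a})$.
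This ratio tends to zero as $\beta\to\infty$ precisely when $3a>\lambda$.

Most of the ingredients have precedents.
The gluing is the Fortuin--Kasteleyn device in the form given by Edwards--Sokal~\cite{ES}, and it produces rods of variable length similar to those of~\cite{IVZ}.
The chessboard estimate and its use for vertex models are classical~\cite{FILS}.
We pass from the torus to periodic Gibbs measures by the argument of Hadas--Peled~\cite[Proposition~3.8]{HP}.
Disagreement percolation is due to van den Berg~\cite{vdB}; it was combined with chessboard estimates in~\cite{HP} and, for this model, in~\cite{He25}.
Contours joined by vertical lines, with small parameter $\ell_0e^{-3\beta a}$, already appear in the cluster expansion of~\cite{JL}.
Our contribution is to observe that~\eqref{eq:intro} holds after gluing and suffices to sum over such chains.
Apart from textbook facts, the only result we quote is the connectivity of boundaries in $\Z^2$ (Lemma~\ref{lem:boundary}).

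\paragraph{Model and main results}

Let $\V$ be the set of edges of $\Z^2$, and write $(x_u,y_u)$ for the midpoint of $u\in\V$.
A \textbf{dimer configuration} is a matching $\sigma\subset\V$, which we identify with its indicator function.
An edge is a \textbf{link} of $\sigma$ if both of its colinear neighbors belong to $\sigma$.
The formal Hamiltonian is
\[
H(\sigma)=-\lambda|\sigma|-a\cdot\#\{\text{links of }\sigma\}.
\]
Gibbs measures at inverse temperature $\beta>0$ are defined by the Dobrushin--Lanford--Ruelle equations.
A Gibbs measure is \textbf{periodic} if it is invariant under a full-rank sublattice of $\Z^2$.

\begin{theorem}[Nematic order]\label{thm:main}
There are absolute constants $\kappa,C>0$ such that the following holds whenever $\beta(\lambda+a)\ge\kappa$ and $\beta(3a-\lambda)\ge\kappa$.
The model has a unique Gibbs measure $\mu_\ver$ with these three properties.
\begin{enumerate}
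\item\label{it:inv} It is $\Z^2$-invariant and extremal.
\item\label{it:dens} For every $u\in\V$,
\begin{align*}
0\le\tfrac12-\mu_\ver(\sigma(u)=1)&\le Ce^{-\frac12\beta(\lambda+a)}&&\text{if $u$ is vertical},\\
\mu_\ver(\sigma(u)=1)&\le Ce^{-3\beta a}&&\text{if $u$ is horizontal}.
\end{align*}
\item\label{it:cov} If $A,B\subset\V$ and $f,g$ are measurable $[-1,1]$-valued functions of $\sigma|_A$ and $\sigma|_B$ respectively, then
\[
|\Cov_{\mu_\ver}(f,g)|\le C\sum_{u\in A}\sup_{u'\in B}\exp\Bigl(-|x_u-x_{u'}|-\frac{|y_u-y_{u'}|}{8\ell_0}\Bigr).
\]
\end{enumerate}
Its image $\mu_\hor$ under $(x,y)\mapsto(y,x)$ is a different Gibbs measure, with the reflected properties.
Every periodic Gibbs measure is a convex combination of $\mu_\ver$ and $\mu_\hor$.
\end{theorem}

For fixed $\lambda$ and $a$ satisfying~\eqref{eq:regime}, the hypothesis holds for all large $\beta$, so this contains~\cite[Theorem~1.1]{He25}.
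The bound given there for horizontal edges is $O(e^{-3\beta(1-1/\mathfrak n)a})$ with a large constant $\mathfrak n$.
Item~\ref{it:dens} removes the loss $1/\mathfrak n$ and matches the bound that~\cite{JL} obtained in a smaller regime.

\paragraph{Organization of the paper}

Section~\ref{sec:prelim} introduces the tiles and proves the chessboard estimate.
Section~\ref{sec:1d} contains two computations with $3\times3$ matrices, which give the value of $\theta$ and the cost of a run.
Section~\ref{sec:orient} defines the two phases and bounds the cost of an island.
Section~\ref{sec:transl} sums over disagreement paths and completes the proof.
Section~\ref{sec:cond} locates the use of the condition $3a>\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Set
\[
v:=e^{-\frac12\beta(\lambda+a)},\qquad b:=e^{-\frac12\beta a},\qquad s:=\sqrt{1-b^2},
\qquad\text{so that}\qquad \ell_0=\frac1{vb^2}.
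\]
The hypothesis of Theorem~\ref{thm:main} says that $v$ and $b^4/v=\ell_0b^6$ are both at most $e^{-\kappa/2}$.
We take $\kappa$ large, so $v$, $b$ and $\ell_0b^6$ are as small as we need.
The letter $C$ denotes absolute constants, which may change from line to line.

Vertices of $\Z^2$ are called \textbf{sites}.
The words adjacent, connected and component refer to the nearest-neighbor graph.
Two sites are $\boxtimes$-adjacent if their sup-distance is $1$.
For $K\subset\Z^2$, let $\partial K$ be the set of sites of $K$ that have a neighbor outside $K$.

\begin{lemma}[{\cite[Lemma~2]{Tim}}]\label{lem:boundary}
If $J\subset\Z^2$ is connected, finite or not, and $K$ is a component of $\Z^2\setminus J$, then $\partial K$ is $\boxtimes$-connected.
\end{lemma}

For a site $z$, let $\cG_m(z)$ be the family of $\boxtimes$-connected sets of $m$ sites contained in $z+[-m,m]^2$.
Such a set is determined by a starting site and a walk around a spanning tree, so
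\begin{equation}\label{eq:count}
|\cG_m(z)|\le(2m+1)^2\,8^{2m}\le576^m .
\end{equation}

Let $\T_L$ be the $L\times L$ torus, where $L\ge8$ is always a power of $2$, and let $\mu_L$ be the Gibbs distribution on $\T_L$.
Every subsequential limit of $\mu_L$ is a $\Z^2$-invariant Gibbs measure.

\subsection{The Hamiltonian and the vertex model}

A \textbf{vacancy} is a site covered by no dimer.
A \textbf{broken link} is an edge exactly one of whose colinear neighbors is a dimer.
In finite volume, $2|\sigma|$ is the number of sites minus the number of vacancies, and it is also twice the number of links plus the number of broken links.
Hence, as in~\cite{He25},
\begin{equation}\label{eq:weight}
e^{-\beta H(\sigma)}\ \propto\ v^{\#\text{vacancies}}\;b^{\#\text{broken links}}.
\end{equation}

Give every edge an independent coin that succeeds with probability $s^2=1-b^2$.
A link is \textbf{glued} if its coin succeeds.
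Label each edge $\lD$ if it is a dimer, $\lG$ if it is a glued link, and $\lO$ (\textbf{empty}) otherwise.
Call the resulting labeling $\omega$.
If $\sigma$ has law $\mu$, we call the law of $\omega$ the \textbf{lift} of $\mu$.
The labels on the four edges at a site $z$ form one of nine \textbf{tiles}, denoted by $\omega_z$:
\begin{center}
\begin{tabular}{llcc}
type & non-empty edges & number of tiles & weight $w$\\ \hline
\textbf{vacancy} & none & $1$ & $v$\\
\textbf{end} & one $\lD$ & $4$ & $b$\\
\textbf{bulk} & one $\lD$, and $\lG$ opposite to it & $4$ & $s$
\end{tabular}
\end{center}
Conversely, a labeling that shows a tile at every site is a dimer configuration with some of its links glued.
We consider only such labelings.
Vacancies and ends are called \textbf{defects}.
A bulk site is vertical or horizontal according to the direction of its dimer.

\begin{lemma}\label{lem:lift}
The lift of $\mu_L$ is $\nu_L(\omega)=Z_L^{-1}\prod_{z\in\T_L}w(\omega_z)$, where $Z_L$ is the normalizing constant.
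If $\nu$ is the lift of a Gibbs measure and $F\subset\V$ is finite, then the conditional law under $\nu$ of the labels on $F$, given all other labels, is proportional to the product of $w(\omega_z)$ over the endpoints $z$ of edges of $F$.
\end{lemma}

\begin{proof}
At a covered site, consider the edge opposite to the dimer.
A broken link plays this role for one site, which is an end.
A link plays it for two sites, which are both bulk with probability $s^2$ and both ends with probability $b^2$.
So the weight~\eqref{eq:weight}, multiplied by the probability of the gluing, is the product of the tile weights.
This proves the first claim.

For the second, let $F^+$ consist of $F$ and the edges that share a site with $F$.
Condition on $\sigma$ off $F$ and on the coins off $F^+$.
This fixes the labels off $F^+$, and by the same computation the labels on $F^+$ have law proportional to the product of the tile weights.
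Now condition further on the labels in $F^+\setminus F$.
\end{proof}

\subsection{Reflection positivity and the chessboard estimate}

A \textbf{pattern} $\xi$ on a finite set $U$ of sites is a labeling of the edges touching $U$ that shows a tile $\xi_z$ at each $z\in U$.
We write $\nu(\xi)$ for the probability that $\omega$ agrees with $\xi$.

\begin{proposition}[Chessboard estimate]\label{prop:chess}
Let $\theta>0$ satisfy $Z_L\ge\theta^{L^2}$ for all $L$.
If $\nu$ is the lift of a periodic Gibbs measure, then every pattern $\xi$ on a finite set $U$ satisfies
\[
\nu(\xi)\le W(\xi):=\prod_{z\in U}\frac{w(\xi_z)}{\theta}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the torus.}
Put $\zeta:=Z_L^{1/L^2}\ge\theta$.
Consider families $f=(f_z)_{z\in\T_L}$ of functions on the tiles in which each $f_z$ is of one of two kinds: the function $w/\zeta$, or the indicator of a single tile.
We claim that
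\[
Z(f):=\sum_\omega\prod_{z\in\T_L}f_z(\omega_z)\le1 .
\]
If all $f_z$ are of the first kind, then $Z(f)=1$.
If all are of the second kind, then at most one $\omega$ contributes, so $Z(f)\le1$.
It therefore suffices to find, among the finitely many families, a maximizer of $Z$ that uses only one kind.

Let $f$ be any maximizer.
Cut the torus in half along two antipodal lines that bisect edges.
Let $f^+$ agree with $f$ on the first half and be its mirror image on the second, and define $f^-$ symmetrically.
These are admissible families, because reflections permute the tiles and preserve $w$.
Let $Z^\pm(\eta)$ be the sums over the two halves when the bisected edges carry the labels $\eta$.
The reflection fixes each bisected edge, so
\[
Z(f)^2=\Bigl(\sum_\eta Z^+(\eta)Z^-(\eta)\Bigr)^2\le\sum_\eta Z^+(\eta)^2\sum_\eta Z^-(\eta)^2=Z(f^+)Z(f^-).
\]
Thus $f^+$ and $f^-$ are maximizers too.
If $f$ uses only one kind on a rectangle of width at most $L/2$, then reflecting in a vertical side of the rectangle gives a maximizer that uses only one kind on a rectangle twice as wide.
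Heights can be doubled in the same way.
Starting from a single site, we reach the whole torus, and the claim follows.

Now let $f_z$ be the indicator of $\xi_z$ for $z\in U$, and $w/\zeta$ elsewhere.
Then
\[
\nu_L(\xi)=Z(f)\prod_{z\in U}\frac{w(\xi_z)}{\zeta}\le W(\xi).
\]

\emph{Step 2: periodic measures.}
In this step, constants in $O(L)$ may depend on $\beta,\lambda,a$.
Let $\nu$ be the lift of $\mu$.
Regard a box $\Lambda$ of side $L/2$ as a subset of both $\Z^2$ and $\T_L$.
Let $F$ be the set of edges inside $\Lambda$, and let $F_0$ consist of those that do not touch $\partial\Lambda$.
Every matching $\sigma_0\subset F_0$ is compatible with every configuration off $F$.
It has at most $2^{O(L)}$ extensions to $F$, and the energy of each, including its interaction with the outside, is $H(\sigma_0)+O(L)$.
So a change of the configuration off $F$ changes the conditional probability of $\{\sigma\cap F_0=\sigma_0\}$ by a factor of at most $e^{O(L)}$.
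The marginal of $\mu$ on $F_0$ is therefore at most $e^{O(L)}$ times that of $\mu_L$.
Using the same coins for both lifts, we get
\begin{equation}\label{eq:compare}
\nu(\phi)\le e^{O(L)}\nu_L(\phi)
\end{equation}
for every $\phi\ge0$ that depends only on the tiles at distance at least $4$ from the complement of $\Lambda$.

Within that region, choose $n$ disjoint translates of $U$ by periods of $\mu$, with $n$ of order $L^2$.
Let $X_i$ be the indicator that the $i$th translate shows the pattern $\xi$, and let $h>0$.
By Jensen's inequality and~\eqref{eq:compare},
\[
(1+h)^{n\nu(\xi)}\le\nu\Bigl(\prod_{i=1}^n(1+hX_i)\Bigr)
\le e^{O(L)}\nu_L\Bigl(\prod_{i=1}^n(1+hX_i)\Bigr)
\le e^{O(L)}\bigl(1+hW(\xi)\bigr)^n .
\]
For the last inequality, expand the product and apply Step~1 to each term.
Taking $n$th roots and letting $L\to\infty$ gives $\nu(\xi)\log(1+h)\le\log(1+hW(\xi))$.
Divide by $h$ and let $h\downarrow0$.
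\end{proof}

\section{One-dimensional systems}\label{sec:1d}

Consider a site whose horizontal edges are empty.
As a function of the labels below and above it, in the order $(\lG,\lD,\lO)$, its weight is given by the symmetric matrix
\[
T=\begin{pmatrix}0&s&0\\ s&0&b\\ 0&b&v\end{pmatrix}.
\]
From now on $\theta:=1+\frac12vb^2=1+\frac1{2\ell_0}$, as in~\eqref{eq:intro}.

\begin{lemma}\label{lem:theta}
For all $L$, we have $Z_L\ge\theta^{L^2}$.
\end{lemma}

\begin{proof}
Since $s^2+b^2=1$, the vector $(s,1,b)$ has Rayleigh quotient $(2s^2+2b^2+vb^2)/2=\theta$.
Hence $T$ has an eigenvalue at least $\theta$.
Keeping only the configurations without horizontal dimers, and using that $L$ is even, we get $Z_L\ge(\operatorname{tr}T^L)^L\ge\theta^{L^2}$.
\end{proof}

This proves~\eqref{eq:intro}, which we will use in the following form.
Let $\omega,\omega'$ be independent samples from the lifts of two periodic Gibbs measures, with joint law $\P$.
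An \textbf{event on $(U,U')$} is a set $E$ of pairs $(\xi,\xi')$, where $\xi$ is a pattern for $\omega$ on $U$ and $\xi'$ is a pattern for $\omega'$ on $U'$.
Either set may be empty.
The \textbf{cost} of $E$ is
\[
W(E):=\sum_{(\xi,\xi')\in E}W(\xi)W(\xi').
\]

\begin{corollary}[Costs multiply]\label{cor:product}
Let $E_i$ be an event on $(U_i,U_i')$ for $1\le i\le k$.
If the $U_i$ are pairwise disjoint and the $U_i'$ are pairwise disjoint, then $\P(E_1\cap\dots\cap E_k)\le W(E_1)\cdots W(E_k)$.
\end{corollary}

\begin{proof}
Fix a pair of patterns from each $E_i$.
If they conflict on some edge, they occur with probability zero.
Otherwise, apply Proposition~\ref{prop:chess} to $\omega$ on $\bigcup_iU_i$ and to $\omega'$ on $\bigcup_iU_i'$, and multiply the two bounds.
Then sum over all choices.
\end{proof}

A vertical segment $R$ of $n\ge1$ sites is a \textbf{run} of $(\omega,\omega')$ if the horizontal edges touching $R$ are empty in both configurations, and $\omega,\omega'$ differ on all $n+1$ vertical edges touching $R$.
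This is an event on $(R,R)$.
The empty set always counts as a run, with cost $1$.

\begin{lemma}[Cost of a run]\label{lem:run}
The event that a given vertical segment of $n\ge0$ sites is a run has cost at most $6e^{-n/(4\ell_0)}$.
\end{lemma}

\begin{proof}
Let $n\ge1$.
Each vertical edge of a run carries one of the unordered pairs $\{\lG,\lD\}$, $\{\lD,\lO\}$, $\{\lG,\lO\}$.
The total weight of passing from $\{i,j\}$ to $\{k,l\}$ across a site is $T_{ik}T_{jl}+T_{il}T_{jk}$.
These numbers form the matrix
\[
M=\begin{pmatrix}s^2&sb&0\\ sb&b^2&sv\\ 0&sv&0\end{pmatrix}.
\]
The lowest pair can be ordered in two ways, so the cost is $2\theta^{-2n}\,\mathbf 1^{\mathsf T}M^n\mathbf 1\le6\theta^{-2n}x^n$, where $x$ is the largest eigenvalue of the symmetric non-negative matrix $M$.
The characteristic equation reads
\[
x^2(x-1)=s^2v^2(x-1+b^2).
\]
If $x>1$, it gives $x-1\le v^2(x-1)+v^2b^2$, and so $x-1\le v^2b^2/(1-v^2)\le\frac12vb^2$.
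Thus $x\le\theta$ in all cases, and the cost is at most $6\theta^{-n}\le6e^{-n/(4\ell_0)}$.
\end{proof}

\section{Orientational symmetry breaking}\label{sec:orient}

\subsection{The two phases}

Let $\eps:=v+4b$ be the total weight of the five defect tiles.
Since $\theta\ge1$, a given set of $m$ sites consists of defects with probability at most $\eps^m$.
A \textbf{bulk cluster} is a component of the set of bulk sites.
All its sites have the same orientation, because an edge shared by a vertical and a horizontal bulk site would be both empty and non-empty.

\begin{proposition}\label{prop:phases}
Under the lift of a periodic Gibbs measure, there is almost surely an infinite bulk cluster $I$.
Every component $K$ of $\Z^2\setminus I$ is finite, and $\partial K$ is a $\boxtimes$-connected set of defects.
\end{proposition}

\begin{proof}
By~\eqref{eq:count} and the Borel--Cantelli lemma, almost surely, for every $z$ only finitely many sets in $\bigcup_m\cG_m(z)$ consist of defects.
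In particular, every $\boxtimes$-connected set of defects is finite.

Suppose that all bulk clusters are finite.
Let $J$ be the union of the box $[-n,n]^2$ and the bulk clusters that meet it or are adjacent to it.
Then $J$ is finite and connected.
Let $K$ be the infinite component of its complement.
The set $\partial K$ consists of defects, is $\boxtimes$-connected by Lemma~\ref{lem:boundary}, and meets all four half-axes outside the box.
So $\partial K\in\cG_m(0)$ for some $m>n$, which is impossible for large $n$.

Hence there is an infinite bulk cluster $I$.
Let $K$ be a component of its complement.
The sites of $\partial K$ are adjacent to $I$, so they are defects.
By Lemma~\ref{lem:boundary}, $\partial K$ is $\boxtimes$-connected, hence finite.
Then $K$ or its complement is finite, and the complement contains $I$.
\end{proof}

Let $\Ver$ be the event that the sites covered by vertical dimers contain an infinite connected set, and define $\Hor$ likewise.
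These are translation-invariant tail events of $\sigma$.
By Proposition~\ref{prop:phases}, under a periodic Gibbs measure exactly one of them occurs almost surely, namely the one given by the orientation of $I$.
Call a periodic Gibbs measure \textbf{vertical} if $\Ver$ has probability one, and \textbf{horizontal} if $\Hor$ does.
The reflection $(x,y)\mapsto(y,x)$ exchanges these two classes.

\begin{corollary}\label{cor:mix}
Every periodic Gibbs measure is a convex combination of a vertical and a horizontal one, and both classes are non-empty.
\end{corollary}

\begin{proof}
Conditioning on a tail event of positive probability preserves the Gibbs property~\cite[Theorem~7.7]{Geo}.
Conditioning on $\Ver$ or $\Hor$ also preserves periodicity.
This decomposes any periodic Gibbs measure.
Since such a measure exists, one class is non-empty, and by reflection so is the other.
\end{proof}

\subsection{Rarity of horizontal dimers in the vertical phase}

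Let $\omega$ be sampled from the lift of a vertical measure, so that $I$ consists of vertical bulk sites.
An \textbf{island} of $\omega$ is a component of $\Z^2\setminus I$ that contains a horizontal dimer.
Every site with a non-empty horizontal edge lies in an island.
For a finite set $\Gamma$, let $E_\Gamma$ be the event that all sites of $\Gamma$ are defects and at least six of them are ends.

\begin{lemma}\label{lem:six}
Let $K$ be an island, $z\in K$ and $m=|\partial K|$.
Then $K\subset z+[-m,m]^2$, $\partial K\in\cG_m(z)$, and $E_{\partial K}$ occurs.
\end{lemma}

\begin{proof}
Every row or column that meets $K$ meets $\partial K$.
Since $K$ is connected, the first two claims follow.
It remains to find six ends in $\partial K$.

In each column that meets $K$, the highest site of $K$ is a defect lying just below a vertical bulk site.
Its upper edge is non-empty, so it is an end whose dimer points up.
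Similarly, the lowest site is an end whose dimer points down.
If $K$ meets at least three columns, this gives six ends.
Otherwise $K$ meets exactly two columns, and $\partial K=K$.
Then the two sites of a horizontal dimer in $K$ are defects, hence ends, and they differ from the four already found.
\end{proof}

\begin{lemma}[Cost of an island]\label{lem:island}
For every site $z$,
\[
\sum_{m\ge1}100^m\sum_{\Gamma\in\cG_m(z)}W(E_\Gamma)\le Cb^6 .
\]
\end{lemma}

\begin{proof}
Choosing six of the ends gives $W(E_\Gamma)\le\binom m6(4b)^6\eps^{m-6}$.
Put $C_0:=100\cdot576$.
By~\eqref{eq:count}, the sum is at most
\[
(4C_0b)^6\sum_{m\ge6}\binom m6(C_0\eps)^{m-6}=\frac{(4C_0b)^6}{(1-C_0\eps)^{7}}.\qedhere
\]
\end{proof}

\section{Absence of translational symmetry breaking}\label{sec:transl}

\subsection{Disagreement percolation}

The goal of this subsection is the following statement.

\begin{proposition}\label{prop:unique}
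There is exactly one vertical Gibbs measure $\mu_\ver$.
It satisfies Items~\ref{it:inv} and~\ref{it:cov} of Theorem~\ref{thm:main}.
\end{proposition}

Given Gibbs measures $\mu,\mu'$, let $\omega,\omega'$ be independent samples from their lifts, with joint law $\P$ and dimer configurations $\sigma,\sigma'$.
A \textbf{disagreement edge} is an edge on which $\omega$ and $\omega'$ have different labels.
These edges form a subgraph of $\Z^2$, whose components are the \textbf{disagreement clusters}.
We include a proof of van den Berg's criterion in this setting.

\begin{lemma}[{after~\cite{vdB}}]\label{lem:swap}
Suppose that all disagreement clusters are almost surely finite.
Then $\mu=\mu'$, and for $A,B,f,g$ as in Item~\ref{it:cov},
\[
|\Cov_\mu(f,g)|\le2\sum_{u\in A}\P(\text{some disagreement cluster contains $u$ and an edge of $B$}).
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is finite, by replacing $f$ with its conditional expectations given finite subsets of $A$ and using martingale convergence.
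Let $D$ be the set of edges in the disagreement clusters that contain an edge of $A$.
Let $S$ be the map that exchanges $\omega$ and $\omega'$ on the finite set $D$.
At a site touching $D$, every disagreement edge belongs to $D$, so $S$ exchanges the two tiles there.
All other tiles are unchanged.
Thus $S$ is an involution that preserves $D$ and every product $w(\omega_z)w(\omega'_z)$.
Applying Lemma~\ref{lem:lift} on the event $\{D=F\}$ for each finite $F$, we see that $S$ preserves $\P$.

Since $S$ exchanges $\sigma|_A$ and $\sigma'|_A$, and $A$ is arbitrary, $\mu=\mu'$.
Moreover,
\[
\Cov_\mu(f,g)=\E\bigl[(f(\sigma)-f(\sigma'))\,g(\sigma)\bigr].
\]
On the $S$-invariant event $\{D\cap B=\varnothing\}$, the map $S$ reverses the sign of the integrand, so this event contributes zero.
Hence $|\Cov_\mu(f,g)|\le2\,\P(D\cap B\ne\varnothing)$, and a union bound finishes the proof.
\end{proof}

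We measure distances in the norm
\[
\|(x,y)\|:=|x|+\frac{|y|}{8\ell_0}.
\]

\begin{proposition}\label{prop:decay}
If $\mu$ and $\mu'$ are vertical, then for every site $z$ and every real $r$,
\[
\P\bigl(\text{a path of disagreement edges joins $z$ to a site $z'$ with $\|z'-z\|\ge r$}\bigr)\le Ce^{-r}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
A vertical measure exists by Corollary~\ref{cor:mix}.
Any two are equal, by Proposition~\ref{prop:decay} and Lemma~\ref{lem:swap}.
Translates of a vertical measure are vertical, so $\mu_\ver$ is $\Z^2$-invariant.

Suppose that $\mu_\ver$ is a proper convex combination of Gibbs measures $\mu$ and $\mu'$.
Their lifts are absolutely continuous with respect to the lift of $\mu_\ver$.
Hence their disagreement clusters are almost surely finite, and $\mu=\mu'$ by Lemma~\ref{lem:swap}.
So $\mu_\ver$ is extremal.

Finally, if a disagreement cluster contains $u$ and an edge of $B$, it joins a fixed endpoint of $u$ to a site at distance at least $\inf_{u'\in B}\|u-u'\|-1$.
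Item~\ref{it:cov} now follows from Lemma~\ref{lem:swap} and Proposition~\ref{prop:decay}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We may assume that $r>0$ and, after translating both measures, that $z=0$.
On the event in question there is a self-avoiding path $0=z_0,z_1,\dots,z_N$ of disagreement edges in which $z_N$ is the only site of norm at least $r$.
In this proof, an island means an island of either $\omega$ or $\omega'$.

\emph{Step 1: cutting the path into runs and islands.}
Put $p_0:=z_0$.
Given $p_i$, let $q_i$ be the first later site of the path that lies in an island or equals $z_N$.
Let $R_i$ be the set of the $n_i\ge0$ sites of the path strictly between $p_i$ and $q_i$.
If $q_i=z_N$, put $k:=i$ and stop.
Otherwise, choose an island $K_{i+1}$ containing $q_i$, record whether it belongs to $\omega$ or to $\omega'$, and let $p_{i+1}$ be the \emph{last} of the sites $z_0,\dots,z_{N-1}$ that lies in $K_{i+1}$.
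Write $\Gamma_i:=\partial K_i$ and $m_i:=|\Gamma_i|$.
This decomposition has four properties.
\begin{enumerate}
\item[(a)] Each $R_i$ is a run, and $q_i=p_i+(n_i+1)\delta_i$ for a unit lattice vector $\delta_i$, which is vertical unless $n_i=0$.
Indeed, a site of $R_i$ lies in no island, so its horizontal edges are empty in both configurations.
The path must therefore enter and leave it through its two vertical edges.
\item[(b)] The event $E_{\Gamma_i}$ occurs in the recorded configuration, $\Gamma_i\in\cG_{m_i}(q_{i-1})$, and $p_i\in q_{i-1}+[-m_i,m_i]^2$.
This is Lemma~\ref{lem:six}.
\item[(c)] The $R_i$ are disjoint from each other and from all the $\Gamma_j$.
The $\Gamma_j$ recorded for the same configuration are disjoint from each other, because the last-visit rule makes the islands $K_j$ distinct.
\item[(d)] The last length $n_k$ is determined by $p_k$ and $\delta_k$, because $q_k$ is the first site of norm at least $r$ on the ray from $p_k$ in direction $\delta_k$.
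\end{enumerate}
By (a), (b) and the triangle inequality,
\begin{equation}\label{eq:length}
r\le\|q_k\|\le\sum_{i=0}^k\Bigl(1+\frac{n_i}{8\ell_0}\Bigr)+\sum_{i=1}^k2m_i .
\end{equation}

\emph{Step 2: summing over decompositions.}
Fix possible values of $k$, of the $\delta_i,n_i,\Gamma_i,p_i$, and of the recorded configurations.
By (c), Corollary~\ref{cor:product} applies to the events that the $R_i$ are runs and that the $E_{\Gamma_i}$ occur.
By Lemma~\ref{lem:run} and then~\eqref{eq:length}, they all occur with probability at most
\[
\prod_{i=0}^k6e^{-n_i/(4\ell_0)}\prod_{i=1}^kW(E_{\Gamma_i})
\ \le\ e^{-r}\prod_{i=0}^k6e^{1-n_i/(8\ell_0)}\prod_{i=1}^ke^{2m_i}W(E_{\Gamma_i}).
\]
We sum the right-hand side over all data satisfying the constraints in (a), (b) and (d), starting from the far end of the path.
By (d), the last run offers only four choices and contributes at most $24e$.
Each island contributes a sum over its configuration, $\Gamma_i$ and $p_i$.
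By (b) and Lemma~\ref{lem:island}, this sum is at most
\[
2\sum_{m\ge1}(2m+1)^2e^{2m}\sum_{\Gamma\in\cG_m(q_{i-1})}W(E_\Gamma)\le Cb^6,
\]
since $(2m+1)^2e^{2m}\le100^m$.
Each of the other $k$ runs contributes a sum over $\delta_i$ and $n_i$, which is at most
\[
24e\sum_{n\ge0}e^{-n/(8\ell_0)}\le C\ell_0 .
\]
The probability to be estimated is therefore at most
\begin{equation}\label{eq:series}
24e\cdot e^{-r}\sum_{k\ge0}\bigl(C\ell_0b^6\bigr)^k .
\end{equation}
Since $\ell_0b^6\le e^{-\kappa/2}$, the series is at most $2$ when $\kappa$ is large.
\end{proof}

\subsection{Dimer densities and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:unique} provides $\mu_\ver$ and proves Items~\ref{it:inv} and~\ref{it:cov}.
By translation invariance, all vertical edges are occupied with the same probability $\rho_\ver$, and all horizontal edges with the same probability $\rho_\hor$.

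If a horizontal dimer covers the origin, then the origin lies in an island.
By Lemma~\ref{lem:six}, $E_\Gamma$ then occurs for some $\Gamma\in\bigcup_m\cG_m(0)$.
Corollary~\ref{cor:product} and Lemma~\ref{lem:island} give $\rho_\hor\le Cb^6=Ce^{-3\beta a}$.
The origin is vacant with probability $1-2\rho_\ver-2\rho_\hor$, and this is at most $v$ by~\eqref{eq:intro}.
Hence
\[
0\le\tfrac12-\rho_\ver\le\tfrac12v+Cb^6\le Cv,
\]
which proves Item~\ref{it:dens}.

By reflection, $\mu_\hor$ is the only horizontal Gibbs measure.
Corollary~\ref{cor:mix} then shows that every periodic Gibbs measure is a convex combination of $\mu_\ver$ and $\mu_\hor$.
In particular, a Gibbs measure satisfying Item~\ref{it:inv} is one of these two, and for large $\kappa$ only $\mu_\ver$ satisfies Item~\ref{it:dens}.
\end{proof}

\section{On the condition $3a>\lambda$}\label{sec:cond}

Sections~\ref{sec:prelim}--\ref{sec:orient} need only that $v$ and $b$ be small.
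The two orientational classes and the bound $O(e^{-3\beta a})$ on misaligned dimers are therefore valid at low temperature whenever $a>0$ and $\lambda+a>0$.
Apart from the comparison of error terms in the last proof, the condition $3a>\lambda$ is used once, to sum the series~\eqref{eq:series}.
Its ratio is a constant multiple of
\[
\ell_0b^6=e^{-\frac12\beta(3a-\lambda)},
\]
which estimates the number of islands that a run meets before the two samples come to agree.
This is the separation of scales identified in~\cite{JL} and~\cite[Section~6]{He25}.
When $3a\le\lambda$ the ratio is no longer small, and our argument does not decide whether translational symmetry survives.

\end{document}
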